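\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cat}{Cat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Meander numbers have no stretched exponential correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the number of meanders on $2n$ points and $\rho$ its growth constant. We prove that, for every $\eps>0$, one has $M_n\ge\rho^n\exp(-n^\eps)$ for infinitely many $n$. More precisely, either $M_n/\rho^n$ is infinitely often at least a fixed power of $n$, or the above bound holds for all large $n$ and random meanders have subpolynomial diameter. The proof uses a form of reflection positivity in which the reflection exchanges the line and the loop. For meandric systems with weight $q\ge2$ or $q=2\cos(\pi/k)$ per loop, we show that the correction to exponential growth lies between constant multiples of $n^{-3}$ and $n^{-3/2}$ for all $n$. Neither exponent can be improved.
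\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the asymptotic number of meanders. A \emph{meandric system} of order $n$ is a pair of non-crossing pairings of $2n$ points on a line, one drawn above the line and one below. As in \cite{FN}, $M_n^{(k)}$ denotes the number of systems with $k$ loops. Those with one loop are the \emph{meanders}, and we write $M_n=M_n^{(1)}$. Concatenation gives $M_{m+n}\ge M_mM_n$. Hence $\rho=\lim M_n^{1/n}$ exists and $M_n\le\rho^n$. It is known that $11.380\le\rho\le12.901$ \cite{AP}.

The central conjecture of the subject is that $M_n\sim C\rho^nn^{-\alpha}$. Lando and Zvonkin \cite{LZ} proposed $\alpha=7/2$, and Di Francesco, Golinelli and Guitter \cite{DGG00} later predicted $\alpha=(29+\sqrt{145})/12$. Power laws have been proved for restricted families: by Fukuda and Nechita \cite{FN} for $M_n^{(n-r)}$ with $r$ fixed, and in \cite{DGZZ} for meanders with a fixed number of minimal arches. For $M_n$ itself, it is known that $M_{n+1}/M_n\to\rho$ \cite{Ar}. We know of no result in the literature which excludes a correction of a quite different kind, namely a factor $\exp(-cn^\sigma)$ with $0<\sigma<1$. Our main result excludes it.

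The loop and the line divide the plane into regions. The \emph{diameter} of a meander is the diameter of the adjacency graph of these regions.

\begin{theorem}\label{thm:main}
At least one of the following holds.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $M_n\ge\rho^nn^{-C}$ for infinitely many $n$.
\item[(ii)] For every $\eps>0$ and all large $n$, we have $M_n\ge\rho^n\exp(-n^\eps)$, and all but a fraction $1/n$ of the meanders of order $n$ have diameter at most $n^\eps$.
\end{enumerate}
In both cases, for every $\eps>0$, we have $M_n\ge\rho^n\exp(-n^\eps)$ for infinitely many $n$.
\end{theorem}

The scaling limit conjectured in \cite{BGS} suggests that the diameter grows like a power of $n$, so we expect (i). We have not been able to exclude (ii), and we do not determine $\alpha$.

Our approach is to cut a large meander into pieces and apply the Cauchy--Schwarz inequality. This requires gluing each piece to the mirror image of another, which normally creates many loops. We exhibit special curves, called \emph{seams}, along which the gluing creates no new loop, provided that the reflection also exchanges the line and the loop. If small meanders were very rare, it would follow that few large meanders contain many disjoint discs bounded by seams. But we construct such discs around any well separated points. Most meanders would then have short separators, and this forces small meanders to be common after all.

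For weighted meandric systems we obtain a bound valid for all $n$. Let $M_n(q)=\sum_kM_n^{(k)}q^k$ be the meander polynomial \cite{DGG97}, and let $\rho(q)=\lim M_n(q)^{1/n}$.

\begin{theorem}\label{thm:q}
There are absolute constants $c,C>0$ such that, if $q\ge2$ or $q=2\cos(\pi/k)$ with an integer $k\ge3$, then
\[
c\,n^{-3}\le\frac{M_n(q)}{\rho(q)^n}\le C\,n^{-3/2}\qquad\text{for all }n\ge1.
\]
\end{theorem}

The exponent $3$ is attained at $q=1$, and the exponent $3/2$ in the limit $q\to\infty$. At $q=2$ the predicted exponent is $(13+\sqrt{13})/6\approx2.77$ \cite{DGG00}.

The paper is organized as follows. Section \ref{sec:comb} encodes meanders as oriented quadrangulations and introduces seams. Section \ref{sec:perf} constructs the discs. Section \ref{sec:taut} cuts the rest of the meander in a way that can be recognized after regluing. Section \ref{sec:count} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:q}, which is independent of the others, that of Theorem \ref{thm:q}. The letter $C$ denotes absolute constants which may change from line to line.

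\section{Combinatorial aspects of meanders and oriented quadrangulations}\label{sec:comb}

A \emph{system} is a quadrangulation $Q$ of the sphere whose edges are coloured blue and red, alternately around each face. We call the faces \emph{squares}, and the two classes of vertices black and white. Joining, in each square, the midpoints of the edges of the same colour produces blue and red closed curves. Their union is the dual graph $Q^*$. Distances are always measured in $Q$.

Close the line of a meander through infinity and colour it blue. Meanders of order $n$ then become the systems with $2n$ squares and one curve of each colour, rooted at an oriented blue edge. The square to the left of this edge is the \emph{root square}.

In a meander the blue edges form two trees, one on each side of the red curve, and likewise for the red edges. Opposite corners of a square lie in different trees of each colour. The graph $Q$ is simple: two parallel edges of the same colour would form a cycle in a tree, and two of different colours would form a cycle crossed just once by the blue curve.

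We shall orient the edges of $Q$. A vertex is \emph{regular} if it has exactly one outgoing edge of each colour. Its \emph{deficiency} is $2$ minus its outdegree. If $s,t$ are opposite corners of the root square of a meander, the \emph{standard orientation} directs the four trees towards $s$ and $t$. All other vertices are then regular. Reversing the four edges of the root square gives the standard orientation for its other two corners. Pointing the edges of a tree towards its root is the idea of Temperley's bijection \cite{Te}.

\begin{lemma}\label{lem:loops}
In an oriented system, each side of a red curve contains a vertex with no outgoing blue edge. The same holds with the colours exchanged.
\end{lemma}

\begin{proof}
Take an innermost red curve on the given side. Its interior is divided by $j$ blue chords into $j+1$ regions. It therefore contains $j+1$ vertices and only $j$ blue edges, and no blue edge leaves it.
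\end{proof}

The proof only uses the part of the system enclosed by the curve. We record one consequence. Suppose that, for each colour, the vertices with no outgoing edge of that colour are two opposite corners of some square. Then every curve of the other colour passes through that square, so the system is a meander.

\begin{definition}
A \emph{seam} in an oriented quadrangulation is a simple closed curve made of diagonals of distinct squares, such that each of its vertices has exactly one outgoing edge on each side of the curve.
\end{definition}

\begin{lemma}\label{lem:index}
In an oriented quadrangulation of the sphere:
\begin{enumerate}
\item the vertices strictly on one side of a seam have total deficiency $2$;
\item the vertices strictly on one side of a $4$-cycle have total deficiency equal to the number of edges on that side, not in the cycle, whose tail lies on the cycle.
\end{enumerate}
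\end{lemma}

\begin{proof}
By Euler's formula, a disc bounded by $\ell$ diagonals and containing $c$ whole squares has $2c+\ell$ edges and $c+1$ inner vertices. For a seam, exactly $\ell$ of these edges have their tail on the boundary, which gives (1). A disc bounded by a $4$-cycle has twice as many inner edges as inner vertices, which gives (2).
\end{proof}

Let $G$ be the plane graph formed by the diagonals joining black vertices. Its faces are the white vertices, and its corners are the edges of $Q$. The next lemma is a variant of the correspondence between $2$-orientations and bipolar orientations of de Fraysseix, Ossona de Mendez and Rosenstiehl \cite{FOR}. Links between meanders and these objects have also been discussed by Fusy, in lectures on Baxter permutations.

\begin{lemma}\label{lem:bipolar}
Suppose that every vertex of an oriented quadrangulation has outdegree $0$ or $2$. Then $G$ has an orientation, unique up to global reversal, such that a corner of $G$ lies between an incoming and an outgoing edge exactly when the corresponding edge of $Q$ leaves its black endpoint. Moreover:
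\begin{enumerate}
\item every simple directed cycle of $G$ is a seam;
\item if no edge of $G$ enters a set $I$ of black vertices, then the white diagonals crossing the edges which leave $I$ form disjoint seams.
\end{enumerate}
\end{lemma}

\begin{proof}
The rule relates the directions in any two adjacent squares. It is consistent around every vertex of $Q$, because outdegrees are even, and hence on the whole sphere.

A directed cycle visits only vertices of outdegree $2$. At each of them it enters and leaves through edges of $G$ which are separated on both sides by an outgoing edge of $Q$. This is (1).

A white vertex of outdegree $0$ is surrounded by a directed cycle, and no edge of that cycle leaves $I$. A white vertex of outdegree $2$ is surrounded by two directed walks, from a black vertex called its \emph{bottom} to one called its \emph{top}. Its two outgoing edges point to these vertices. If the bottom is in $I$ and the top is not, each walk leaves $I$ once. Otherwise neither does. This gives (2).
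\end{proof}

We call the union of the seams in (2) the \emph{cut} of $I$.

We also need a crude bound for pieces of curve diagrams. A \emph{tangle} is a plane graph whose vertices have four half-edges, alternately blue and red, some of which are left loose and numbered. We require that it contain no closed curve of either colour, and that each face of each component contain an even number of loose ends of each colour. Components are considered separately, up to homeomorphism of the sphere.

\begin{lemma}\label{lem:tangle}
The number of tangles with $N$ vertices and $\ell\ge1$ loose ends is at most
\[
(N+\ell)^{C\ell}\max_{N\le2m\le N+\ell}M_m .
\]
\end{lemma}

\begin{proof}
In each face of each component, join the blue ends in consecutive pairs by arcs along the boundary. These arcs cross each red end at most once. Then join the red ends in consecutive pairs. This adds at most $\ell$ vertices and produces at most $\ell$ closed curves.

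If a component has several red curves, some blue edge joins two different ones. Reconnect the two neighbouring red edges inside a face bordering this blue edge. This merges the two curves and keeps the component connected. Do the same for the blue curves. After at most $\ell$ such steps we have at most $\ell$ meanders, of total order $m$ with $N\le2m\le N+\ell$. Once their orders are fixed, there are at most $M_m$ choices for them, by supermultiplicativity. The construction can be undone given the positions of $O(\ell)$ half-edges.
\end{proof}

\section{From meanders to perforated meanders}\label{sec:perf}

We first show that a disc bounded by a seam can be enlarged. To \emph{collapse} a disc bounded by diagonals means to replace its interior by one new vertex, joined to each boundary vertex. Unless stated otherwise, the new edges point to the new vertex. The result is again a quadrangulation.

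\begin{lemma}\label{lem:grow}
Let $Q$ be a meander with some orientation, and let $D$ be a disc bounded by a seam. Suppose that every vertex outside $D$ within distance $2$ of $\partial D$ has outdegree $2$. Suppose also that the only vertices outside $D$ with positive deficiency are two corners $s,t$ of one square. Then $D$ is contained in a disc $D'$ bounded by a seam and having more inner vertices, such that every vertex of $D'$ is within distance $2$ of $D$.
\end{lemma}

\begin{proof}
Collapse $D$ to a vertex $H$. The resulting graph is simple. Each vertex of $\partial D$ has one outgoing edge to $H$ and one other outgoing edge. The $4$-cycles used below pass through $H$ and avoid $s$ and $t$. By Lemma \ref{lem:index}(2), we have:
\begin{itemize}
\item[$(*)$] among discs with disjoint interiors bounded by such $4$-cycles, at most one contains an inner edge whose tail is on its boundary.
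\end{itemize}
Indeed, such a disc contains $s$ or $t$, and hence both.

Let $w_1,\dots,w_m$ be, in cyclic order, the neighbours of $H$ of degree at least $3$. All the squares at $H$ between $w_a$ and $w_{a+1}$ have the same corner $v_a$ opposite to $H$. The neighbours of $H$ of degree $2$ between $w_a$ and $w_{a+1}$ point to $v_a$. Since $s$ is not adjacent to $\partial D$, we have $m\ge1$. By simplicity $v_{a-1}\ne v_a$, so $m\ge2$.

\emph{Case 1: some $v=v_a$ points to both $w_a$ and $w_{a+1}$.} Let $u$ be a neighbour of $v$ which is not a corner of the above squares. Suppose that $u$ is adjacent to $H$. The three paths from $H$ to $v$ through $w_a$, $u$ and $w_{a+1}$ cut the sphere into three discs. The second outgoing edge of $w_a$ lies in the disc between $w_a$ and $u$. That of $w_{a+1}$ lies in the disc between $u$ and $w_{a+1}$. This contradicts $(*)$.

So no such $u$ is on $\partial D$. Reroute $\partial D$ between $w_a$ and $w_{a+1}$ through these vertices $u$, so as to enclose $v$. The new curve is simple. Each $u$ points to $v$, so each vertex of the new curve has exactly one outgoing edge inside it.

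\emph{Case 2: for every $a$, one of $w_a,w_{a+1}$ points to $v_a$.} Each $w_a$ has just one outgoing edge besides $w_aH$. Hence, up to reversing the cyclic order, $w_a$ points to $v_a$ for all $a$. For $a=1,\dots,m$, list the neighbours of $w_a$ other than $H$, from $v_{a-1}$ up to but excluding $v_a$. They all point to $w_a$, and the whole list is a closed walk along diagonals.

Suppose that a vertex $u$ is listed both for $a$ and for $b\ne a$. The edges $w_av_a$ and $w_bv_b$ then lie on opposite sides of the $4$-cycle $Hw_auw_b$, contradicting $(*)$. So the walk is simple. It encloses all the vertices of $\partial D$, and each of its vertices has exactly one outgoing edge inside it.

In both cases the new curve does not enclose $s$, so it cannot consist of one diagonal traversed twice. It is therefore a seam.
\end{proof}

To start the growth we modify one square. Let $w,w'$ be opposite corners of a square of a meander. Insert in the square two vertices $b,b'$ of degree $2$, each joined to $w$ and $w'$. The colouring extends uniquely, and we name the vertices so that $wb$ and $w'b'$ are blue. Each of the four trees gains a leaf, so we obtain a meander with two more squares. The diagonals $ww'$ of the two outer squares bound a disc containing $b$ and $b'$. We call this disc a \emph{core} when its blue edges point to $b,b'$ and its red edges point away from them.

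\begin{definition}\label{def:perf}
Let $Q$ be a meander and let $s,t$ be the black corners of its root square. A \emph{$(k,d)$-perforation} of $Q$ consists of an orientation and of closed discs $D_1,\dots,D_k$. The discs have disjoint interiors, avoid $s$ and $t$, and are bounded by simple closed curves of white diagonals. We require that:
\begin{enumerate}
\item each vertex of $\partial D_j$ has exactly one outgoing edge in $D_j$;
\item $D_j$ contains a core, with inner vertices $b_j,b_j'$, and a black vertex $g_j$ at distance at least $d$ from $b_j$;
\item two vertices $p_j,p_j'$ of $\partial D_j$, its \emph{poles}, have outdegree $3$, and the $2k$ poles are distinct;
\item $s$ and $t$ have outdegree $0$, and all vertices other than $s,t,b_j,b_j',p_j,p_j'$ are regular.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:perf}
Let $d\ge10$ and $K\ge3$. Suppose that a meander has $K$ squares at mutual distance at least $10d$. After inserting a pair $b,b'$ in $K-1$ of them, and possibly exchanging black and white, we obtain a meander with a $(\lceil K/3\rceil,d)$-perforation.
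\end{proposition}

\begin{proof}
At most one of the squares is within distance $4d$ of the root square. Insert pairs $b_i,b_i'$ in $K-1$ squares which are not, and take a standard orientation. The balls $B_i$ of radius $2d$ around the $b_i$ are disjoint and avoid the root square.

Fix $i$. Follow the directed blue path from $b_i$ until it first meets another ball or the root square. Do the same from $b_i'$. These two paths lie in different trees. Let $O_i$ be the orientation obtained by reversing them. In $O_i$, the vertices $b_i,b_i'$ lie in a core whose boundary is a seam, and all other vertices of $B_i$ are regular. The ends of the two paths have gained an outgoing edge.

Starting from the core, apply Lemma \ref{lem:grow} until the seam first contains a vertex at distance more than $d$ from $b_i$. We obtain a disc $D_i$ whose vertices are in $B_i$. It has an inner vertex $g_i$, adjacent to the seam, at distance at least $d$ from $b_i$.

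Let $p_i,p_i'$ be the \emph{last} vertices of the two paths that lie in $D_i$. They are on $\partial D_i$. Let $P_i,P_i'$ be the parts of the paths from $b_i,b_i'$ to these vertices. Reverse only $P_i$ and $P_i'$ in the standard orientation. Inside $D_i$ this gives the same orientation as $O_i$. The vertices $p_i,p_i'$ now have a third outgoing edge, which lies outside $D_i$.

These reversals do not interfere for different indices. The paths $P_i,P_i'$ avoid the other balls and end in $B_i$. If one of them met $P_j$ or $P_j'$, the directed blue path from the common vertex would reach $B_i$ before $B_j$, and also $B_j$ before $B_i$.

At least $(K-1)/2\ge K/3$ of the curves $\partial D_i$ pass through the same class of vertices. Call this class white, and perform the reversals for $\lceil K/3\rceil$ of these indices. Finally, reverse the edges of the root square if necessary, so that $s,t$ are black.
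\end{proof}

\section{Taut decompositions}\label{sec:taut}

A meander usually has exponentially many seams. To avoid overcounting, we shall cut only along seams of minimal length.

Let $Q$ be a meander with $N$ squares and a $(k,d)$-perforation. Put $W=2\cdot3^N$, and give each square, and its diagonals, a \emph{length} in $\{1,\dots,W\}$. The lengths are \emph{generic} if no nonempty sum of lengths of distinct squares, with signs $\pm$, vanishes. There are fewer than $3^N$ such sums, so at least half of the $W^N$ assignments are generic. We fix a generic one.

Whenever $G$ is oriented and $U$ is a set of black vertices, let $\omega(U)$ be the total length of the edges leaving $U$ minus that of the edges entering $U$. The function $\omega$ is additive. A subset $U\subseteq A$ is \emph{initial} in $A$ if no edge enters it from $A\setminus U$. It is \emph{final} in $A$ if no edge leaves it for $A\setminus U$.

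\begin{definition}
Let $A$ be a set of black vertices, some of which are called \emph{anchors}. We say that $A$ is \emph{taut from below} if $\omega(U)>0$ for every nonempty initial subset $U$ without anchors. It is \emph{taut from above} if $\omega(U)<0$ for every nonempty final subset $U$ without anchors.
\end{definition}

\begin{lemma}\label{lem:unique}
Consider partitions $(A_1,\dots,A_m)$ of the black vertices such that no edge goes from a part to an earlier part. Suppose that all parts but the first are taut from below, and all parts but the last are taut from above. Such a partition is determined by the anchors of each of its parts.
\end{lemma}

\begin{proof}
Let $(A_i)$ and $(A_i')$ have the same anchors, and put
\[
U=(A_1'\cup\dots\cup A_j')\cap(A_{j+1}\cup\dots\cup A_m).
\]
This set contains no anchor. Each $U\cap A_i$ is initial in $A_i$, and each $U\cap A_i'$ is final in $A_i'$. If $U$ were nonempty, $\omega(U)$ would be both positive and negative. So $U$ is empty for all $j$, and we conclude by symmetry.
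\end{proof}

Keeping the orientation, the cores, the poles and the vertices $g_j$ fixed, choose the discs $D_j$ so as to minimize their total boundary length. Whenever we apply Lemma \ref{lem:bipolar} inside a disc, we first collapse its core to a vertex $o$ of outdegree $0$.

\emph{The discs.} Collapse the exterior of $D_j$ to a black vertex $\infty$. All outdegrees are then $2$, except at $o$ and $\infty$. Orient $G$ by Lemma \ref{lem:bipolar}, with $\infty$ a sink. The anchors of $D_j$ are $g_j$ and the two vertices of $D_j$ to which its poles point.

\emph{The exterior.} Collapse each $D_j$ to a black vertex $H_j$, but let $H_j$ point to its two poles. All outdegrees are then $2$, except at $s$ and $t$. Orient $G$ so that the diagonal of the root square goes from $s$ to $t$. By Lemma \ref{lem:index}, every seam separates $s$ from $t$. Hence $G$ is acyclic, with unique source $s$ and unique sink $t$. Moreover, the cut of any initial set containing $s$ but not $t$ is a single seam, and it passes through the root square.

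Number the $H_j$ along a linear extension of $G$. Consider families of initial sets $I_1,\dots,I_k$ such that
\[
H_j\notin I_j,\qquad J_j:=I_j\cup\{H_j\}\text{ is initial},\qquad J_j\subseteq I_{j+1},\qquad t\notin J_k .
\]
Choose one which minimizes the total length of the cuts of the $2k$ sets $I_j,J_j$. The cuts of $I_j$ and $J_j$ both pass through $p_j$ and $p_j'$. They differ only between these poles, where they follow the two sides of $D_j$. Put
\[
A_0=I_1,\qquad A_j=I_{j+1}\setminus J_j\quad(0<j<k),
\]
and let $A_k$ be the complement of $J_k$. The anchors of $A_j$ are those of the following vertices which belong to it: $s$, $t$, the tops of $p_j,p_j'$, and the bottoms of $p_{j+1},p_{j+1}'$. There are at most four.

\begin{proposition}\label{prop:taut}
The set of black vertices of each $D_j$ is taut from above. Each $A_j$ is taut from below and from above.
\end{proposition}

\begin{proof}
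By genericity, $\omega$ does not vanish on any of the sets $U$ to be considered.

Let $U$ be final in $D_j$, without anchors, and suppose that $\omega(U)>0$. The cut of the complement of $U\cup\{\infty\}$ is shorter than $\partial D_j$. It consists of disjoint seams, and by Lemma \ref{lem:index} each of them separates $o$ from $\infty$. The outermost one bounds a disc which contains $o$ and all the anchors. Each pole is adjacent both to an anchor and to $\infty$, so it lies on this seam. The new disc can therefore replace $D_j$, contradicting minimality.

Now let $U$ be nonempty and initial in $A_j$, without anchors, and suppose that $\omega(U)<0$. Then $j\ge1$, since $s$ is an anchor. We may assume that $U$ is connected. The cuts of $J_j$ and of $J_j\cup U$ are nested, and $U$ lies between them. Both pass through the root square. Both pass through $p_j$ and $p_j'$, because the tops of these poles are not in $U$. The stretch of the first cut between the two poles crosses exactly the edges leaving $H_j$. Consequently either all the edges entering $U$ come from $H_j$, or none does.

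In the second case, replacing $I_j$ by $I_j\cup U$ shortens two of the cuts and leaves the others unchanged. This is impossible.

In the first case, enlarge $D_j$ to include $U$, by moving its upper side to the cut of $J_j\cup U$. Apart from the poles, the vertices of the new upper side have their bottom in $U\cup\{H_j\}$, while those of the lower side have their bottom in $I_j$. So the new boundary is simple, and it satisfies Definition \ref{def:perf}(1). No pole becomes an inner vertex, since the poles of $D_i$ with $i\ne j$ are adjacent to $H_i$. We obtain a perforation with smaller total boundary length, which is again impossible.

Tautness from above follows by reversing the orientation of $G$.
\end{proof}

\section{Counting meanders using reflections}\label{sec:count}

Put $R=\sqrt\rho$ and
\[
f(n)=\log\frac{\rho^n}{M_n},\qquad f_*(d)=\inf_{a\ge d/2}f(a).
\]
The function $f$ is nonnegative and subadditive, and $f(n)=o(n)$.

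The $2k$ cuts of Section \ref{sec:taut} divide $Q$ into \emph{pieces}: the $k$ discs, the two \emph{caps} $A_0,A_k$, and the \emph{bands} $A_1,\dots,A_{k-1}$. The two cuts bounding a band may share squares and vertices. The \emph{size} of a piece is its number of squares, a half square counting for $1/2$. The sizes add up to $N$. A disc of size $a$ has at most $2a+1$ vertices, and at least $d+1$ by Definition \ref{def:perf}(2). So $a\ge d/2$.

Draw each cut from left to right, starting at the root square, with its initial set below it. Its \emph{word} records the following data.
\begin{itemize}
\item For each square, its length and the colour of its lower left edge.
\item For each white vertex, the colour of the outgoing edge to its bottom.
\end{itemize}
At a regular vertex, the outgoing edge to the top has the colour opposite to the recorded one. This may fail at a pole, so we make one exception: on the cut of $J_j$ and on all later cuts, we record for $p_j,p_j'$ the colour opposite to that of the outgoing edge to the top.

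The \emph{mirror image} of a piece is obtained by reflecting it top to bottom and exchanging blue and red. Lengths and directions of the edges of $Q$ are kept, and the edges of $G$ are reversed. Reflection alone would switch every recorded colour, and the exchange switches it back. This gives the key property:
\begin{quote}
\emph{Taking the mirror image preserves words. If pieces or their mirror images are glued along cuts with equal words, then colours alternate around the glued squares, and each vertex enclosed by the gluing is regular.}
\end{quote}
Mirror images also exchange tautness from below and from above.

Fix $N$, and consider all pieces which arise from meanders with $N$ squares. They carry their lengths, orientations and words. For each piece, choose a set of at most four anchors for which Proposition \ref{prop:taut} holds. We count pieces with the following finite matrices, indexed by words.
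\begin{itemize}
\item $\mathsf A_a(\sigma,\tau)$ is the number of bands of size $a$ with lower word $\sigma$ and upper word $\tau$.
\item $u_a(\sigma)$ is the number of caps $A_0$ of size $a$ with word $\sigma$. The vector $u_a'$ counts the caps $A_k$ in the same way.
\item $\mathsf X_{a,\theta}(\sigma,\tau)$ is the number of discs of size $a$ and type $\theta$ which lead from the word $\sigma$ to the word $\tau$.
\end{itemize}
The \emph{type} specifies the positions of the two poles in both words, the colours recorded there, and the colours of the outgoing edges of the poles inside the disc. There are at most $N^C$ types. Below, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.

\begin{lemma}\label{lem:norms}
We have
\[
\|u_a\|,\ \|u_a'\|,\ \|\mathsf A_a\|\le N^C(RW)^a,\qquad
\|\mathsf X_{a,\theta}\|\le N^C(RW)^ae^{-f(a)/2}.
\]
\end{lemma}

\begin{proof}
\emph{Caps.} The number $\|u_a\|^2$ counts pairs of caps with the same word. Glue the first to the mirror image of the second. All vertices are then regular, except for $s$ and its mirror image. These have outdegree $0$ and are opposite corners of the root square. By Lemma \ref{lem:loops}, we obtain a meander with $2a$ squares, and its orientation is standard. By Lemma \ref{lem:unique}, the pair is determined by this meander, its lengths and the anchors. Hence $\|u_a\|^2\le N^CM_aW^{2a}\le N^C(RW)^{2a}$. The same applies to $u_a'$.

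\emph{Discs.} A disc changes only the part of the word between its poles. Thus $\mathsf X_{a,\theta}$ is a direct sum of copies of a single matrix $X$, indexed by the old and the new subword. We have $\|X\|^2\le\sum X(\sigma,\tau)^2$. This sum counts pairs of discs which agree in the lengths and colours of their boundary squares, and in the colours of the inner outgoing edges of their boundary vertices.

Glue the first disc to the mirror image of the second along the whole boundary. The boundary vertices, including the poles, become regular. The only vertices without an outgoing blue edge are the two inner vertices of the first core. The only ones without an outgoing red edge are those of the second core. By Lemma \ref{lem:loops}, the result is a meander with $2a$ squares.

The positions of the two cores determine the orientation of this meander, because its blue trees are directed towards the first and its red trees towards the second. They therefore determine the orientation of $G$ up to reversal. Given the direction of $G$ and the anchors, Lemma \ref{lem:unique} recovers the two discs. It remains to specify the poles. Hence
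\[
\|X\|^2\le N^CM_aW^{2a}=N^C(RW)^{2a}e^{-f(a)}.
\]

\emph{Bands.} Let $h=N^2$. Then $\|\mathsf A_a\|^{2h}\le\Tr(\mathsf A_a\mathsf A_a^{\mathsf t})^h$. The trace is at most the number of stacks of $2h$ layers of size $a$, alternately bands and mirror images of bands, with matching words. Cut such a stack open at the root square and draw it in a rectangle.

All vertices off the two extreme cuts are regular. By the proof of Lemma \ref{lem:loops}, the stack contains no closed curve. Its curves thus form a tangle with at most $2ha+N$ vertices and at most $4N$ loose ends, all on the boundary of the rectangle. By Lemma \ref{lem:tangle}, there are at most
\[
(hN)^{CN}\,W^{CN}(RW)^{2ha}
\]
choices for the tangle, the lengths and the two extreme words.

These data determine the orientation. Indeed, they determine the blue outdegree of every vertex in the stack. The blue edges form a forest, since a cycle of blue edges would enclose a closed red curve. An orientation of a forest is determined by its outdegrees. The same holds for the red edges.

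By Lemma \ref{lem:unique}, the layers are then determined by their anchors, for which there are at most $(hN)^{Ch}$ choices. Since $W^N\le e^{Ch}$, the number of stacks is at most $N^{Ch}(RW)^{2ha}$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $d\ge10$, $K\ge3$ and $n\ge2$. The number of meanders of order $n$ having $K$ squares at mutual distance at least $10d$ is at most
\[
\rho^n\exp\Big(CK\log n-\tfrac16Kf_*(d)\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $K\le2n$. Put $N=2n+2(K-1)$ and $k=\lceil K/3\rceil$. Let $Z$ be the number of meanders with $N$ squares which admit a $(k,d)$-perforation. By Proposition \ref{prop:perf}, the number to be estimated is at most $N^{CK}Z$.

Each of these $Z$ meanders has at least $W^N/2$ generic assignments of lengths. The meander and its lengths are determined by the sequence of its pieces and their types. Therefore
\[
\tfrac12W^NZ\le C\sum\big\langle u_{a_0},\ \mathsf X_{c_1,\theta_1}\mathsf A_{a_1}\mathsf X_{c_2,\theta_2}\cdots\mathsf A_{a_{k-1}}\mathsf X_{c_k,\theta_k}\,u'_{a_k}\big\rangle .
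\]
The sum runs over types, and over sizes with $\sum a_j+\sum c_j=N$ and all $c_j\ge d/2$. It has at most $N^{Ck}$ terms. By Lemma \ref{lem:norms}, each term is at most $N^{Ck}(RW)^Ne^{-kf_*(d)/2}$. Finally, $R^N\le\rho^{n+K}$ and $N\le6n$.
\end{proof}

The remaining meanders have short separators. We use the theorem of Robertson, Seymour and Thomas \cite{RST} that a planar graph with no $g\times g$ grid minor has treewidth at most $6g-5$. The way we apply it is borrowed from \cite{DFHT}.

\begin{lemma}\label{lem:sep}
If a meander of order $n$ does not have $K$ squares at mutual distance at least $10d$, then $Q^*$ has treewidth at most $Cd\sqrt K$, and $Q$ has diameter at most $CdK$.
\end{lemma}

\begin{proof}
A grid minor of $Q^*$ of side $Cd\sqrt K$ contains $K$ disjoint subgrids of side $20d+3$. The centre of each gives a square which is separated from the other centres by $10d$ disjoint cycles of $Q^*$. A path in $Q$ must cross these cycles one at a time. So the $K$ squares would be at mutual distance at least $10d$. Similarly, $K$ such squares can be found along any geodesic of length $CdK$.
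\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that (i) fails, so that $f(n)/\log n\to\infty$. Fix $0<\eps<1/4$. For large $n$, put
\[
d=\lceil n^\eps\rceil,\qquad K=\lceil f(n)+\log n\rceil .
\]
Then $f_*(d)/\log n\to\infty$. By Proposition \ref{prop:key}, at most $\rho^ne^{-K}\le M_n/n$ meanders of order $n$ have $K$ squares at mutual distance at least $10d$.

For each of the others, Lemma \ref{lem:sep} bounds the treewidth of $Q^*$ by $\tau=Cn^\eps\sqrt{f(n)}=o(n)$. The $2n$ vertices of $Q^*$ can therefore be split into two sets, each of size at most $4n/3+\tau+1$, with at most $4(\tau+1)$ edges between them. Each of the two curves visits every vertex of $Q^*$. So cutting these edges leaves two tangles, and they determine the meander up to the choice of the root.

By Lemma \ref{lem:tangle}, there are $n_1,n_2\in[n/4,3n/4]$ such that
\[
n\le n_1+n_2\le n+C\tau,\qquad M_n\le n^{C\tau}M_{n_1}M_{n_2}.
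\]
For large $n$, this gives
\[
f(n_1)+f(n_2)\le f(n)+n^{2\eps}\sqrt{f(n)} .
\]
Put $y(n)=\sqrt{f(n)/n}$, which tends to $0$. The left side is at least $n\min_iy(n_i)^2$. Hence for every large $n$ there is $n'\in[n/4,3n/4]$ with
\[
y(n')\le y(n)+n^{2\eps-1/2}.
\]

Fix a large $m$. Start from any $n>m$ and iterate this step until we first reach a value $m'\le m$. Then $m'>m/4$. Summing a geometric series gives $y(m')\le y(n)+C_\eps m^{2\eps-1/2}$. Letting $n\to\infty$, we find $m'\in(m/4,m]$ with $f(m')\le C_\eps m^{4\eps}$.

Now $f(m)\le f(m')+f(m-m')$, where $f(0)=0$, and $m-m'<3m/4$. By induction, $f(m)\le C_\eps m^{4\eps}$ for all $m$. In particular $K\le C_\eps n^{4\eps}$. By Lemma \ref{lem:sep}, all but a fraction $1/n$ of the meanders of order $n$ have diameter at most $C_\eps n^{5\eps}$. Since $\eps$ was arbitrary, (ii) holds.
\end{proof}

\begin{corollary}
There is no asymptotic formula $M_n\sim A\rho^n\mu^{n^\sigma}n^{-\alpha}$ with $A,\mu>0$, $\mu\ne1$ and $0<\sigma<1$. Moreover, suppose that for some $\delta>0$ and infinitely many $n$, more than a fraction $1/n$ of the meanders of order $n$ have diameter greater than $n^\delta$. Then some derivative of $\sum_nM_nz^n$ diverges at $z=1/\rho$.
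\end{corollary}

\begin{proof}
The bound $M_n\le\rho^n$ excludes $\mu>1$, and Theorem \ref{thm:main} excludes $\mu<1$. The assumption on the diameter excludes (ii), so (i) holds.
\end{proof}

We close this section by comparing the argument with earlier ones. The decompositions into irreducible systems in \cite{LZ,FN} cut along curves which meet no loop. They give exact functional equations, but leave a meander in one piece. Seams do cross the loop. The use of reflected copies and of the Cauchy--Schwarz inequality follows the method of reflection positivity \cite{FILS}. The usual reflection cannot be used for meanders, because a pairing of more than two points glued to its own mirror image always gives several loops. To our knowledge, the positivity obtained by exchanging the two curves is new.

\section{Power-law bounds for meander polynomials}\label{sec:q}

For the weights in Theorem \ref{thm:q}, the usual reflection is positive. We use the following facts \cite{Jo,GHJ}. Let $V_m$ be spanned by the non-crossing pairings of $m$ points, with the form $\langle\pi,\sigma\rangle=q^{\#\text{loops}}$. This form is positive semidefinite, and we divide by its kernel. Temperley--Lieb diagrams then form a $C^*$-category. Every minimal projection has unnormalized Markov trace at least $1$, so $\|y\|^2\le\Tr(y^*y)$ for every morphism $y$.

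The operator $T$ below and its relation to $M_n(q)$ are due to Curran, Jones and Shlyakhtenko \cite{CJS}. Our lower bound adapts Haagerup's inequality \cite{Ha}. Such inequalities are used to bound return probabilities of random walks from below in \cite{CPS}.

Let $\mathcal H=\bigoplus_{a,b\ge0}V_{a+b}$, and let $\Omega$ be the empty diagram. A pairing in the summand $(a,b)$ describes the left part of a meandric system, with $a$ unfinished arches above the line and $b$ below. Let $T$ be the operator which adds one point. It is a sum of four terms, according to whether an arch is opened or closed on each side. These terms are a cup, a cap and two mutually adjoint shifts. Hence
\[
T=T^*,\qquad\|T\|\le2\sqrt q+2,\qquad\|T^n\Omega\|^2=M_n(q).
\]
In particular, $\rho(q)$ exists, and $4q\le\rho(q)\le\|T\|^2\le16q$.

\begin{proof}[Proof of Theorem \ref{thm:q}]
\emph{Lower bound.} Let $x_{ab}$ be the component of $T^n\Omega$ in the summand $(a,b)$. Expand $T^n$ into $4^n$ words. Consider the words which close $i$ upper and $j$ lower arches without having opened them, and which leave $a-i$ new upper and $b-j$ new lower arches open. Their sum acts on the $i+j$ strands nearest to the line by a fixed morphism $y$.

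Bending the $i+j$ incoming strands to the right is a bijection from these words onto those which contribute to $x_{ab}$. Therefore $\|y\|^2\le\Tr(y^*y)=\|x_{ab}\|^2$. Let $T_{n,H}$ be the sum of all words with $a,b\le2H$. Then
\begin{equation}\label{eq:haag}
\|T_{n,H}\|\le\sum_{a,b\le2H}(a+1)(b+1)\|x_{ab}\|\le(2H+1)^3\sqrt{M_n(q)}.
\end{equation}

Next we localize $T$. Put $\chi(a)=\sin\frac{\pi a}{H+1}$ for $1\le a\le H$, and $\chi(a)=0$ otherwise. For $u,v\in\mathbb Z$, let $\chi_{uv}$ act on the summand $(a,b)$ as multiplication by $\chi(a-u)\chi(b-v)$. Each term of $T$ changes both $a$ and $b$ by $\pm1$. Hence, with $Z=(\sum_a\chi(a)^2)^2$,
\[
\sum_{u,v}\chi_{uv}^2=Z,\qquad\sum_{u,v}\chi_{uv}T\chi_{uv}=Z\cos^2\Big(\frac\pi{H+1}\Big)\,T .
\]
It follows that $\sup_\Pi\|\Pi T\Pi\|\ge\cos^2(\frac\pi{H+1})\|T\|$, where $\Pi$ runs over the projections onto windows $u<a\le u+H$, $v<b\le v+H$.

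A word which stays in such a window is one of the words in $T_{n,H}$. So $(\Pi T\Pi)^n$ is a sum of some of the terms of $\Pi T_{n,H}\Pi$. All these terms and their adjoints send pairings to nonnegative multiples of pairings, and inner products of pairings are nonnegative. For any sum $Y$ of such terms,
\[
\|Y\|^2=\lim_{m\to\infty}\langle(Y^*Y)^m\xi,\xi\rangle^{1/m},
\]
where $\xi$ is the sum of all pairings in the window. Adding terms thus increases the norm, and $\|\Pi T\Pi\|^n\le\|T_{n,H}\|$. Together with \eqref{eq:haag}, this gives
\[
\rho(q)^{n/2}\cos^{2n}\Big(\frac\pi{H+1}\Big)\le(2H+1)^3\sqrt{M_n(q)} .
\]
Taking $H=\lceil\sqrt n\rceil+1$ proves the lower bound.

\emph{Upper bound.} Let $B(t)=1+\sum_{n\ge1}M_n(q)t^n$. Let $I(y)=1+qy+\cdots$ be the corresponding series for irreducible meandric systems, which has nonnegative coefficients. Then $B(t)=I(tB(t)^2)$; see \cite{LZ} and \cite[Section 5]{FN}.

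Let $0<t<1/\rho(q)$ and $y=tB(t)^2$. Differentiating the equation gives $2yI'(y)<I(y)$. Since $I(y)-1\le yI'(y)$, we obtain $I(y)<2$. By Lagrange inversion,
\[
M_n(q)\,t^n=\frac{I(y)}{2n+1}\,\mathbb P(S=n),
\]
where $S$ is a sum of $2n+1$ independent variables with generating function $I(yz)/I(y)$. The probabilities of the values $0$ and $1$ have product $qy/I(y)^2=qt$. So the characteristic function $\varphi$ of one variable satisfies $|\varphi(\theta)|^2\le1-2qt(1-\cos\theta)$. Fourier inversion gives $\mathbb P(S=n)\le C(nqt)^{-1/2}$. Now let $t\to1/\rho(q)$ and use $\rho(q)\le16q$.
\end{proof}

Both exponents are optimal. We have $M_n(1)=\Cat_n^2\sim16^n/(\pi n^3)$. Also, since $4q\le\rho(q)\le(2\sqrt q+2)^2$, the ratio $M_n(q)/\rho(q)^n$ tends to $\Cat_n/4^n$ as $q\to\infty$ with $n$ fixed, and $\Cat_n/4^n\sim1/(\sqrt\pi\,n^{3/2})$.

\begin{thebibliography}{DGG00}

\bibitem[AP]{AP} M. H. Albert and M. S. Paterson, Bounds for the growth rate of meander numbers, \emph{J. Combin. Theory Ser. A} 112 (2005), 250--262.

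\bibitem[Ar]{Ar} I. Argunov, Two-weight enumeration and uniform ratio limits for closed meanders, arXiv:2611.35290.

\bibitem[BGS]{BGS} J. Borga, E. Gwynne and X. Sun, Permutons, meanders, and SLE-decorated Liouville quantum gravity, arXiv:2207.02319.

\bibitem[CJS]{CJS} S. Curran, V. F. R. Jones and D. Shlyakhtenko, On the symmetric enveloping algebra of planar algebra subfactors, arXiv:1105.1721.

\bibitem[CPS]{CPS} I. Chatterji, C. Pittet and L. Saloff-Coste, Connected Lie groups and property RD, \emph{Duke Math. J.} 137 (2007), 511--536.

\bibitem[DFHT]{DFHT} E. D. Demaine, F. V. Fomin, M. Hajiaghayi and D. M. Thilikos, Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs, \emph{ACM Trans. Algorithms} 1 (2005), 33--47.

\bibitem[DGG97]{DGG97} P. Di Francesco, O. Golinelli and E. Guitter, Meander, folding, and arch statistics, \emph{Math. Comput. Modelling} 26 (1997), 97--147.

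\bibitem[DGG00]{DGG00} P. Di Francesco, O. Golinelli and E. Guitter, Meanders: exact asymptotics, \emph{Nuclear Phys. B} 570 (2000), 699--712.

\bibitem[DGZZ]{DGZZ} V. Delecroix, E. Goujard, P. Zograf and A. Zorich, Enumeration of meanders and Masur--Veech volumes, \emph{Forum Math. Pi} 8 (2020), e4.

\bibitem[FILS]{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity. I, \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem[FN]{FN} M. Fukuda and I. Nechita, Enumerating meandric systems with large number of loops, \emph{Ann. Inst. Henri Poincar\'e D} 6 (2019), 607--640.

\bibitem[FOR]{FOR} H. de Fraysseix, P. Ossona de Mendez and P. Rosenstiehl, Bipolar orientations revisited, \emph{Discrete Appl. Math.} 56 (1995), 157--179.

\bibitem[GHJ]{GHJ} F. M. Goodman, P. de la Harpe and V. F. R. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

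\bibitem[Ha]{Ha} U. Haagerup, An example of a non nuclear $C^*$-algebra, which has the metric approximation property, \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem[Jo]{Jo} V. F. R. Jones, Index for subfactors, \emph{Invent. Math.} 72 (1983), 1--25.

\bibitem[LZ]{LZ} S. K. Lando and A. K. Zvonkin, Plane and projective meanders, \emph{Theoret. Comput. Sci.} 117 (1993), 227--241.

\bibitem[RST]{RST} N. Robertson, P. Seymour and R. Thomas, Quickly excluding a planar graph, \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem[Te]{Te} H. N. V. Temperley, Enumeration of graphs on a large periodic lattice, in \emph{Combinatorics}, London Math. Soc. Lecture Note Ser. 13, 1974, 155--159.

\end{thebibliography}

\end{document}
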